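\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bom}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title[Chiral magnetic fields via $2\times2$ matrices]{Minimal energy of chiral magnetic fields of general degree via $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
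We give a short proof of the formula of Ibrahim, Miura, Rom\'an and Shimizu for the least energy, in each topological degree, of a planar chiral magnet with quartic potential. In the stereographic chart, the energy and the degree are integrals of two quadratic polynomials of a $2\times2$ matrix against a common weight. The lower bound is then a matrix inequality, and one explicit family of test maps gives the upper bound for all degrees and all coupling constants. The same computation classifies the minimizers below the critical coupling. It also shows that, beyond that coupling, the homogeneous state is not a local minimizer in the energy metric.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Landau--Lifshitz energy
\[
E_r[\bn]=D[\bn]+rH[\bn]+V[\bn]
\]
of a map $\bn:\R^2\to\Sph\subset\R^3$. The coupling constant $r$ is positive, and
\begin{gather*}
D[\bn]:=\frac12\int_{\R^2}|\nabla\bn|^2dx,\qquad
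V[\bn]:=\frac12\int_{\R^2}(1-n_3)^2dx,\\
H[\bn]:=\int_{\R^2}(\bn-\be_3)\cdot(\nabla\times\bn)\,dx,
\end{gather*}
with $\be_3=(0,0,1)$ and with $\partial_3=0$ in the curl. The admissible maps form the space
\[
\M:=\{\bn:\R^2\to\Sph\mid D[\bn]+V[\bn]<\infty\},
\]
in which distances are measured by $d_\M(\bn,\bom):=\|\bn-\bom\|_{L^4}+\|\nabla(\bn-\bom)\|_{L^2}$. They are sorted by their degree:
\[
Q[\bn]:=\frac1{4\pi}\int_{\R^2}\bn\cdot\partial_1\bn\times\partial_2\bn\,dx,\qquad
\M_k:=\{\bn\in\M\mid Q[\bn]=k\}\quad(k\in\Z).
\]

\medskip

Physically, $\bn$ is the magnetization of a thin film. The terms $D$, $H$ and $V$ model the exchange interaction, the Dzyaloshinskii--Moriya interaction, and a balanced combination of applied field and anisotropy. Their competition produces the localized textures called chiral skyrmions \cite{BY,BH}, whose variational analysis began with Melcher \cite{Mel}.

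For the present potential the skyrmion is explicit:
\begin{equation}\label{eq:h}
\bh^r(x):=\bh\Big(\frac{x}{2r}\Big),\qquad
\bh(u):=\frac{(-2u_2,\ 2u_1,\ |u|^2-1)}{1+|u|^2}.
\end{equation}
Using a factorization of Bogomol'nyi type, D\"oring and Melcher \cite{DM} found that $\bh^r$ has the least energy in $\M_{-1}$ when $r\le1$. Barton-Singer, Ross and Schroers \cite{BRS} solved the associated first-order equation in stereographic coordinates. Ibrahim and Shimizu \cite{IS} proved that $E_r$ has no lower bound on $\M_{-1}$ when $r>1$. For other potentials, see \cite{DFMSS,Duan,Li} on the uniqueness of minimizers of degree $-1$, and \cite{MSS} on higher degrees in bounded domains.

\medskip

The problem was settled for all degrees by Ibrahim, Miura, Rom\'an and Shimizu \cite[Theorem 1.1]{IMRS}. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{thm:energy}
For all $k\in\Z$ and $r>0$,
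\[
\inf_{\M_k}E_r=
\begin{cases}
4\pi|k|(1-2r^2)&(r\le1,\ k<0),\\
4\pi k&(r\le1,\ k\ge0),\\
-\infty&(r>1).
\end{cases}
\]
\end{theorem}

The proof rests on the polynomial
\begin{equation}\label{eq:W}
W_r(A):=\tfrac12\big(|A|^2-2r\tr A+1\big),\qquad A\in\R^{2\times2},
\end{equation}
where $|A|$ is the Frobenius norm. We show that every invertible $A$ supplies one unit of degree, with sign opposite to $\det A$, at a cost arbitrarily close to $4\pi W_r(A)/|\det A|$. The three lines of Theorem \ref{thm:energy} come from three choices of a diagonal matrix.

\begin{remark}[Comparison with earlier proofs]
In \cite{IMRS} the upper bounds are obtained by truncating the angular profile of the skyrmion and the anti-skyrmion. The truncations are shown to converge both in $\M$ and along a line, and the continuity of $E_r$ on $\M$ is invoked. For $r>1$ there is a further construction, based on \cite{IS}, in which a long wall is closed off by two half-skyrmions. Here all of this is replaced by Lemma \ref{lem:cell}, which needs one pointwise estimate and dominated convergence. We use no approximation or continuity theorem in $\M$, no integration by parts, and no degree theory.

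Several ingredients are borrowed. Identity \eqref{eq:square} below is the factorization of \cite{DM} written in a chart, as was done at critical coupling in \cite{BRS}. The maps $\bh(Ax)$ include the distorted skyrmions and anti-skyrmions of \cite{BRS}; see also \cite[Appendix A]{IMRS}. Elliptical deformation is a familiar instability of skyrmions in physics \cite{BH,BS}. Reaching degree $k$ by placing disjoint copies side by side is done as in \cite{IMRS}.
\end{remark}

The equality case of our lower bound gives the rigidity theorem \cite[Theorem 1.3]{IMRS} as well. The original proof treats the two signs of $k$ separately and relies on the regularity of harmonic maps for $k<0$. Neither step is needed here.

\begin{theorem}\label{thm:rigidity}
For $0<r<1$, the infimum of $E_r$ over $\M_k$ is attained only when $k=0$ or $k=-1$. The minimizers are $\be_3$ in the first case and the translates of $\bh^r$ in the second.
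\end{theorem}

Lastly, \cite[Theorem 1.5]{IMRS} states that $\be_3$ is stable under $L^2$-small perturbations for every $r>0$, and the corresponding question for $d_\M$ is left open there. Our formula for the energy answers it in a few lines.

\begin{theorem}\label{thm:stability}
The homogeneous state $\be_3$ is a local minimizer of $E_r$ in $(\M,d_\M)$ if and only if $r\le1$.
\end{theorem}

Section \ref{sec:prelim} rewrites the functionals in terms of matrices, and Section \ref{sec:energy} completes the proof of Theorem \ref{thm:energy}. Sections \ref{sec:rigidity} and \ref{sec:stability} contain the proofs of Theorems \ref{thm:rigidity} and \ref{thm:stability}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The stereographic chart}

The map $\bh:\R^2\to\Sph\setminus\{\be_3\}$ in \eqref{eq:h} is an inverse stereographic projection. It is a conformal diffeomorphism with conformal factor
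\[
\lambda(u):=\frac{2}{1+|u|^2}=1-h_3(u),\qquad \int_{\R^2}\lambda^2du=4\pi.
\]
It reverses orientation, as one checks at $u=0$. Thus
\begin{equation}\label{eq:conformal}
\partial_i\bh\cdot\partial_j\bh=\lambda^2\delta_{ij},\qquad
\bh\cdot\partial_1\bh\times\partial_2\bh=-\lambda^2.
\end{equation}

\subsection{Properties of the functionals}

Let $\bn\in\M$. Since $|\bn|=1$, the derivatives $\partial_j\bn$ are tangent to $\Sph$ at $\bn$ almost everywhere. Hence, for a.e.\ $x$ with $\bn(x)\ne\be_3$, there are a unique point $u(x)\in\R^2$ and a unique matrix $F(x)\in\R^{2\times2}$ such that
\[
\bn(x)=\bh(u(x)),\qquad \nabla\bn(x)=\nabla\bh(u(x))\,F(x).
\]
Where $\bn=\be_3$ we put $F=0$. On any open set where $u$ is defined and locally Lipschitz, $F=\nabla u$ by the chain rule.

\begin{lemma}\label{lem:chart}
Every $\bn\in\M$ satisfies $|\nabla\bn|=(1-n_3)|F|$ a.e., and
\begin{equation}\label{eq:chart}
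E_r[\bn]=\int_{\R^2}(1-n_3)^2\,W_r(F)\,dx,\qquad
4\pi Q[\bn]=-\int_{\R^2}(1-n_3)^2\det F\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We claim that, almost everywhere,
\begin{align*}
|\nabla\bn|^2&=(1-n_3)^2|F|^2,\\
\bn\cdot\partial_1\bn\times\partial_2\bn&=-(1-n_3)^2\det F,\\
(\bn-\be_3)\cdot(\nabla\times\bn)&=-(1-n_3)^2\tr F.
\end{align*}
On $\{\bn=\be_3\}$ all terms vanish, because the gradient of a Sobolev map is zero a.e.\ on a level set. At any other point $x$, the identities involve only $\bn(x)$ and $\nabla\bn(x)$. These are also the value and the gradient of $y\mapsto\bh(u(x)+F(x)(y-x))$ at $y=x$. We may therefore assume that $\bn=\bh\circ u$ with $u$ smooth and $F=\nabla u$.

The first two identities now follow from \eqref{eq:conformal}. For the third, write
\[
\bn-\be_3=\lambda(u)\,\bp,\qquad \bp:=(-u_2,\,u_1,\,-1),
\]
and observe that $\nabla\times\bp=(0,0,\tr F)$. The vector $\nabla(\lambda(u))\times\bp$ is orthogonal to $\bp$, so
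\[
(\bn-\be_3)\cdot(\nabla\times\bn)=\lambda(u)^2\,\bp\cdot(\nabla\times\bp)=-\lambda(u)^2\tr F.
\]
This proves the claim, and integration gives \eqref{eq:chart}. All integrals converge absolutely, since $\int_{\R^2}(1-n_3)^2(1+|F|^2)\,dx=2V[\bn]+2D[\bn]$.
\end{proof}

\section{Minimal energy}\label{sec:energy}

We prove a lower bound for $r\le1$ (Proposition \ref{prop:lower}) and an upper bound for all $r$ (Proposition \ref{prop:upper}). Theorem \ref{thm:energy} follows by inserting diagonal matrices in the latter.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
If $0<r\le1$ and $\bn\in\M_k$, then
\[
E_r[\bn]\ge4\pi r^2k+4\pi(1-r^2)|k|.
\]
\end{proposition}

\begin{proof}
Every $2\times2$ matrix satisfies $|F|^2+2\det F=(\tr F)^2+(F_{12}-F_{21})^2$. Consequently
\begin{equation}\label{eq:square}
\begin{aligned}
W_r(F)+r^2\det F&=\frac12(r\tr F-1)^2+\frac{r^2}2(F_{12}-F_{21})^2+\frac{1-r^2}2|F|^2\\
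&\ge(1-r^2)|\det F|,
\end{aligned}
\end{equation}
where we used $|F|^2\ge2|\det F|$. Multiply by $(1-n_3)^2$ and integrate. By \eqref{eq:chart},
\begin{equation}\label{eq:lower}
E_r[\bn]-4\pi r^2k\ge(1-r^2)\int_{\R^2}(1-n_3)^2|\det F|\,dx\ge4\pi(1-r^2)|k|,
\end{equation}
as required.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Let $r>0$, let $A_1,\dots,A_N$ $(N\ge0)$ be invertible $2\times2$ matrices, and let $k=-\sum_{j=1}^N\sign\det A_j$. Then
\[
\inf_{\M_k}E_r\le4\pi\sum_{j=1}^N\frac{W_r(A_j)}{|\det A_j|}.
\]
\end{proposition}

The building block is the map $\bh(Ax)$, compressed into a large ellipse.

\begin{lemma}\label{lem:cell}
Let $A$ be invertible and $0<\eps\le1$. Put $\Omega_\eps:=\{x\in\R^2\mid\eps|Ax|<1\}$ and
\[
\bn_\eps(x):=
\begin{cases}
\bh\Big(\dfrac{Ax}{1-\eps|Ax|}\Big)&(x\in\Omega_\eps),\\[2mm]
\be_3&(x\notin\Omega_\eps).
\end{cases}
\]
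Then $\bn_\eps$ is a Lipschitz map in $\M$, and
\[
Q[\bn_\eps]=-\sign\det A,\qquad
\lim_{\eps\to0}E_r[\bn_\eps]=4\pi\frac{W_r(A)}{|\det A|}.
\]
\end{lemma}

\begin{proof}
On $\Omega_\eps$ write $y=Ax$, $s=1-\eps|y|\in(0,1]$ and $u_\eps=y/s$. The radial map $y\mapsto y/s$ is a $C^1$ diffeomorphism from the disc $\{|y|<1/\eps\}$ onto $\R^2$. Its differential is symmetric, with eigenvalues $s^{-1}$ and $s^{-2}$. Hence $u_\eps:\Omega_\eps\to\R^2$ is a diffeomorphism, $\det\nabla u_\eps$ has the sign of $\det A$, and $|\nabla u_\eps|\le s^{-2}|A|$. Moreover $\lambda(u_\eps)=2s^2/(s^2+|y|^2)$, and $s+|y|\ge1$ gives $s^2+|y|^2\ge\frac12$. Therefore
\begin{equation}\label{eq:dom}
\lambda(u_\eps)\big(1+|\nabla u_\eps|\big)\le\frac{2(1+|A|)}{s^2+|y|^2}\le\frac{6(1+|A|)}{1+|Ax|^2}.
\end{equation}
In particular, $|\nabla\bn_\eps|=\lambda(u_\eps)|\nabla u_\eps|$ is bounded on the ellipse $\Omega_\eps$. Since $\bn_\eps\to\be_3$ at $\partial\Omega_\eps$, the map $\bn_\eps$ is Lipschitz on $\R^2$ and belongs to $\M$.

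By \eqref{eq:chart} and the change of variables $u=u_\eps(x)$,
\[
4\pi Q[\bn_\eps]=-\int_{\Omega_\eps}\lambda(u_\eps)^2\det\nabla u_\eps\,dx=-4\pi\sign\det A.
\]
As $\eps\to0$, the ellipses exhaust $\R^2$, while $u_\eps(x)\to Ax$ and $\nabla u_\eps(x)\to A$ for every $x$. Since $|W_r(F)|\le(1+r)(1+|F|)^2$, estimate \eqref{eq:dom} allows us to apply dominated convergence:
\[
E_r[\bn_\eps]=\int_{\Omega_\eps}\lambda(u_\eps)^2W_r(\nabla u_\eps)\,dx
\longrightarrow W_r(A)\int_{\R^2}\lambda(Ax)^2dx=4\pi\frac{W_r(A)}{|\det A|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $\eps$ and take the maps of Lemma \ref{lem:cell} for $A_1,\dots,A_N$. Translate them so that the closed ellipses are disjoint. Let $\bn$ agree with the $j$-th map on the $j$-th ellipse and with $\be_3$ elsewhere. Then $\bn$ is a Lipschitz map in $\M$, and its degree and energy are the sums of those of the pieces. Thus $\bn\in\M_k$, and letting $\eps\to0$ gives the bound.
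\end{proof}

\subsection{Three diagonal matrices}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
In Proposition \ref{prop:upper}, the matrix $A=\diag(a,b)$ contributes $-\sign(ab)$ to the degree and $4\pi w(a,b)$ to the energy, where
\[
w(a,b):=\frac{a^2+b^2-2r(a+b)+1}{2|ab|}.
\]
For $t>0$ we have
\[
w\Big(\frac1{2r},\frac1{2r}\Big)=1-2r^2,\qquad
w(t,-t)=1+\frac1{2t^2},\qquad
w(1,\pm t)=\frac{1-r}{t}+\frac t2\mp r.
\]

Let $r\le1$. Proposition \ref{prop:lower} shows that the infimum is at least the stated value. For the reverse inequality when $k<0$, take $|k|$ copies of $\diag(\frac1{2r},\frac1{2r})$. When $k\ge0$, take $k$ copies of $\diag(t,-t)$ and let $t\to\infty$.

Let $r>1$, and write $k=q-p$ with integers $p,q\ge1$. Take $p$ copies of $\diag(1,t)$ and $q$ copies of $\diag(1,-t)$. As $t\to0$, both $w(1,t)$ and $w(1,-t)$ tend to $-\infty$. Hence $\inf_{\M_k}E_r=-\infty$.
\end{proof}

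\section{Rigidity of minimizers}\label{sec:rigidity}

Equality in \eqref{eq:square} determines the whole matrix $F$, so that it only remains to integrate. The integration step is the one used for other potentials by Li \cite[Section 3]{Li}; compare also \cite{Duan}.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $0<r<1$ and let $\bn$ minimize $E_r$ in $\M_k$. By Theorem \ref{thm:energy}, equality holds in \eqref{eq:lower}. It therefore holds in \eqref{eq:square} a.e.\ on $\{\bn\ne\be_3\}$. There $F$ is symmetric, $\tr F=1/r$, and $|F|^2=2|\det F|$. The two eigenvalues of $F$ thus have the same modulus and the sum $1/r$, which forces
\[
F=\frac1{2r}I\qquad\text{a.e.\ on }\{\bn\ne\be_3\}.
\]
Then $|\nabla\bn|=(1-n_3)|F|$ is bounded, and we may take $\bn$ to be Lipschitz.

Suppose that $\bn\not\equiv\be_3$, and let $U$ be a connected component of the open set $\{\bn\ne\be_3\}$. On $U$, the map $u=\bh^{-1}\circ\bn$ is locally Lipschitz with $\nabla u=\frac1{2r}I$. Hence $\bn=\bh^r(\cdot-x_0)$ on $U$ for some $x_0\in\R^2$, and by continuity also on $\overline U$. Since $\bh^r$ omits the value $\be_3$, we get $\overline U=U$, that is, $U=\R^2$.

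So every minimizer is $\be_3$ or a translate of $\bh^r$. Conversely, $Q[\be_3]=E_r[\be_3]=0$, while \eqref{eq:chart} gives $Q[\bh^r]=-1$ and $E_r[\bh^r]=4\pi(1-2r^2)$. These maps are therefore minimizers in $\M_0$ and $\M_{-1}$, respectively.
\end{proof}

\section{Stability of the homogeneous state}\label{sec:stability}

In this section only, we use the classical fact that $Q[\bn]\in\Z$ whenever $\bn:\R^2\to\Sph$ has $\nabla\bn\in L^2$; see \cite{BC}.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $r\le1$ and $d_\M(\bn,\be_3)^2<8\pi$. Then $4\pi|Q[\bn]|\le D[\bn]<4\pi$, so $Q[\bn]=0$. Proposition \ref{prop:lower} yields $E_r[\bn]\ge0=E_r[\be_3]$.

Let $r>1$, and fix $t>0$ with $t^2<2(r-1)$. For $c>0$ consider the Lipschitz map
\[
\bom_c(x):=\bh\big(x_1,\ c+t|x_2|\big),
\]
for which $F=\diag(1,\pm t)$ on $\{\pm x_2>0\}$. Its weight $(1-\bom_c\cdot\be_3)^2$ is even in $x_2$ and has the integral
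\[
\mu_c=\frac2t\int_{\{u_2>c\}}\lambda^2du,
\]
which is positive and tends to $0$ as $c\to\infty$. Now $\|\nabla\bom_c\|_{L^2}^2=(1+t^2)\mu_c$, and $|\bom_c-\be_3|^2=2(1-\bom_c\cdot\be_3)$ gives $\|\bom_c-\be_3\|_{L^4}^4=4\mu_c$. Hence $\bom_c\in\M$ and $d_\M(\bom_c,\be_3)\to0$. On the other hand, by \eqref{eq:chart},
\[
E_r[\bom_c]=\frac{\mu_c}2\Big(W_r\big(\diag(1,t)\big)+W_r\big(\diag(1,-t)\big)\Big)
=\mu_c\Big(1-r+\frac{t^2}2\Big)<0.
\]
Thus $\be_3$ is not a local minimizer.
\end{proof}

\begin{remark}
The differences $\bom_c-\be_3$ do not lie in $L^2(\R^2)$, so there is no conflict with the $L^2$-stability proved in \cite{IMRS}.
\end{remark}

\end{document}
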